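\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\Hilbert}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Bot}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Div}{div}

\title[Generic Blow-up for the 3D Quasi-Geostrophic System]{Generic Finite-Time Blow-up for the Inviscid 3D Quasi-Geostrophic System on Bounded Basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that classical solutions of the inviscid 3D quasi-geostrophic system (QG) become singular in finite time in a bounded basin with a flat lid and a sloping bottom. On the bottom we impose the analogue of the conditions which Novack and Vasseur obtained from impermeability on vertical walls. On a slope, these conditions force the buoyancy along the shoreline to solve the inviscid Burgers equation. We prove Schauder estimates up to the shoreline for the associated nonlocal elliptic problem, and deduce that (QG) is locally well-posed in every bowl-shaped basin whose shore has slope less than one. For an open and dense set of initial data, which contains arbitrarily small smooth data, the gradient of the surface buoyancy blows up in finite time. Neither forcing nor symmetry is used.
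\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the formation of singularities in the inviscid three-dimensional quasi-geostrophic system, which governs the slow motion of a rapidly rotating, stratified fluid. The fluid fills a \emph{basin}
$$ D=\{(x,z): x\in\Omega,\ -h(x)<z<0\}. $$
Here $\Omega\subset\R^2$ is smooth, bounded and simply connected. The depth $h\in C^\infty(\bar\Omega)$ is positive in $\Omega$, and on $\partial\Omega$ it vanishes with nonzero gradient. We call $\Omega\times\{0\}$ the lid, $\Bot=\{z=-h(x)\}$ the bottom, $\Sigma=\partial\Omega\times\{0\}$ the shoreline, and the sets $\Gamma_z=\{x: h(x)=-z\}$ the isobaths. The stream function $\Psi$ solves
\[\begin{dcases}
\big(\partial_t+\grad^\perp\Psi\cdot\grad\big)\big(\Lop\Psi+\beta_0x_2\big)=0 \quad\text{in } D & (QG1)\\
\big(\partial_t+\grad^\perp\Psi\cdot\grad\big)\partial_z\Psi=0 \quad\text{on } \Omega\times\{0\} & (QG2)\\
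\Psi=c(t,z) \quad\text{on } \Bot & (QG3)\\
\frac{\partial}{\partial t}\int_{\Gamma_z\times\{z\}}\Big(\grad\Psi\cdot\nu_s-\frac{\lambda\,\partial_z\Psi}{|\grad h|}\Big)\,d\omega=0. & (QG4)
\end{dcases}\]
The notation is
$$\grad=(\partial_1,\partial_2,0),\quad \grad^\perp=(-\partial_2,\partial_1,0),\quad \tilde\nabla=(\partial_1,\partial_2,\lambda\partial_z),\quad \Lop=\Div\tilde\nabla .$$
The function $c$ is unknown, $\beta_0$ is a real constant, $\nu_s=-\grad h/|\grad h|$, and $d\omega$ is arc length. The stratification $\lambda(z)$ is smooth and positive. By stretching $z$ we normalize it so that $\lambda(0)=1$. The potential vorticity and the surface buoyancy are
$$ q=\Lop\Psi+\beta_0x_2,\qquad \theta=\partial_z\Psi|_{z=0}. $$
Whether quasi-geostrophic dynamics can make $\grad\theta$ infinite in finite time, starting from smooth data of finite energy, is a question which goes back to Constantin, Majda, and Tabak \cite{cmt}. We show that in bowl-shaped basins with gently sloping shores the answer is yes, and that this is the generic behavior.

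\subsection{Boundary Conditions}
Novack and Vasseur \cite{nv18} found that an impermeable vertical wall imposes two conditions on $\Psi$. It must equal an unknown function of $(t,z)$ on the wall, and its circulation at each height must be conserved. They also observed that the second condition is the natural boundary condition in the Hilbert space defined by the first. Conditions $(QG3)$ and $(QG4)$ result from applying their idea to a sloping wall, and reduce to theirs when $|\grad h|=\infty$.

On a vertical wall, $(QG3)$ gives $\partial_z\Psi=\partial_zc$, so the buoyancy of a $C^1$ solution is constant along the shoreline. On a slope there is no such restriction. Instead, differentiating $\Psi(t,x,-h(x))=c(t,-h(x))$ gives
\begin{equation}\label{locallaw}
\grad^\perp\Psi=(\partial_z\Psi-\partial_zc)\,\grad^\perp h\qquad\text{on }\Bot .
\end{equation}
Both \eqref{locallaw} and $(QG2)$ hold on the shoreline. Parametrize $\partial\Omega$ by a periodic solution $x(\sigma)$ of $x'=\grad^\perp h(x)$, and put $\Theta(t,\sigma)=\theta(t,x(\sigma))$ and $b(t)=\partial_zc(t,0)$. Then
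\begin{equation}\label{burgers}
\partial_t\Theta+\big(\Theta-b(t)\big)\partial_\sigma\Theta=0 .
\end{equation}
This is the Burgers equation in a moving frame. Its breaking time is
\begin{equation}\label{TB}
T_B=\Big(\max_{\partial\Omega}\big(-\grad^\perp h\cdot\grad\theta_0\big)\Big)^{-1},
\end{equation}
which is finite unless $\theta_0$ is constant on $\partial\Omega$.

This computation yields a singularity only if classical solutions with such data exist, and proving that they do takes up most of the paper. There are two difficulties. The condition on the bottom is nonlocal, and it is imposed along curves which shrink to a point. In addition, the domain has an edge at the shoreline, where the data must not be assumed to vanish. We remove the nonlocality by treating all rotated copies of the solution as one vector-valued function, which solves a local problem. At the edge, we subtract a Taylor expansion and prove decay of the energy in tubes around the whole shoreline. The result is a Schauder estimate with no compatibility conditions at the edge (Theorem \ref{schauder}).

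\subsection{Main Results}
We begin with the class of domains.

\begin{definition}
A basin is a \emph{bowl} if $h$ has exactly one critical point and this point is nondegenerate. For any basin we set
$$ \gamma=\arctan|\grad h|\ \text{ on }\partial\Omega,\qquad \mu=\frac{\pi}{2\max\gamma}. $$
\end{definition}

Thus $\gamma$ is the angle between the lid and the bottom, and $\mu>2$ exactly when $|\grad h|<1$ on $\partial\Omega$. The number $\mu$ is the first singular exponent of the Dirichlet--Neumann problem in a sector of angle $\max\gamma$. It tends to infinity as the slope tends to zero. For non-integer $s$, we write $C^s$ for the H\"older space $C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$.

\begin{definition}\label{classical}
Let $\X^s$ be the space of $\Psi\in C^s(\bar D)$ such that $\Psi(x,-h(x))$ is constant on each isobath and has mean zero over $\Omega$. For $s>2$, a \emph{classical solution of class $C^s$} on $[0,T]$ is a function $\Psi\in C([0,T];C^2(\bar D))$, bounded in $\X^s$, such that $q$ and $\theta$ are constant along the trajectories of $\grad^\perp\Psi$ and the integrals in $(QG4)$ are independent of $t$.
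\end{definition}

The condition on the mean only fixes the additive constant in $\Psi$.

\begin{theorem}\label{main}
Let $D$ be a bowl with $|\grad h|<1$ on $\partial\Omega$, let $s\in(2,\mu)\setminus\mathbb{N}$, and let $\Psi_0\in\X^s$.
\begin{enumerate}
\item There is a unique maximal classical solution of class $C^s$ with initial value $\Psi_0$. Its lifespan satisfies $T^*\geq C^{-1}(\|\Psi_0\|_{C^s}+|\beta_0|)^{-1}$ with $C=C(D,\lambda,s)$. Two solutions which are bounded by $M$ in $C^s$ on $[0,T]$ satisfy
$$\|\nabla(\Psi_1-\Psi_2)(t)\|_{L^2(D)}\leq C_{M,T}\|\nabla(\Psi_1-\Psi_2)(0)\|_{L^2(D)} .$$
\item If $T^*<\infty$, then
$$\int_0^{T^*}\|\grad\theta(t)\|_{L^\infty(\Omega)}\,dt=\infty .$$
\item If $\theta_0$ is not constant on $\partial\Omega$, then $T^*\leq T_B<\infty$. Such data form an open and dense subset of $\X^s$.
\end{enumerate}
\end{theorem}

For an explicit example, let $\Omega$ be the unit disc, and take
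$$ h=\tfrac m2(1-|x|^2),\qquad \Psi_0=\epsilon\,x_1(z+h),\qquad 0<m<1,\quad\epsilon>0 .$$
The solution with this polynomial datum blows up no later than $t=1/(\epsilon m)$. Part (2) implies that $T^*$ does not depend on $s$. So if $m$ is small, this solution has as many derivatives as we like on $\bar D$ until the moment at which $\grad\theta$ becomes unbounded. Part (2) also shows that the solution is global whenever $\theta_0$ is constant on the whole lid.

The second theorem shows that the breakdown does not depend on our choice of solution class. It holds for every slope, and it uses neither $(QG1)$ nor $(QG4)$.

\begin{theorem}\label{strong}
Let $D$ be any basin and let $s>\frac32$. Suppose that $\Psi\in C([0,T];C^1(\bar D))$ is bounded in $C^s(\bar D)$, satisfies $(QG3)$ near $\Sigma$, and satisfies $\partial_t\theta+\grad\cdot(\theta\,\grad^\perp\Psi|_{z=0})=0$ in distributions on $(0,T)\times\Omega$. If $\theta_0|_{\partial\Omega}$ is $C^1$, then $T\leq T_B$.
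\end{theorem}

The surface quasi-geostrophic equation (SQG) in $D$ is the case in which $\lambda\equiv1$, $\beta_0=0$ and $\Psi$ is harmonic. Locally in $\Omega$, the velocity on the lid then differs from the planar law $\grad^\perp(-\lap)^{-1/2}\theta$ by a smooth field, since a harmonic function with zero Neumann data is smooth up to the lid.

\begin{corollary}\label{sqg}
Let $D$ and $s$ be as in Theorem \ref{main}, with $\lambda\equiv1$ and $\beta_0=0$. Every $\theta_0\in C^\infty(\bar\Omega)$ is the initial buoyancy of a classical solution with $\Delta\Psi\equiv0$. If $\theta_0$ is not constant on $\partial\Omega$, then $\grad\theta$ blows up in finite time.
\end{corollary}

The sloping shore is essential to these results. They do not decide the regularity problem for SQG on $\R^2$ or $\T^2$, or for (QG) in a cylinder. We also do not prove that $T^*=T_B$, since a singularity could form before the shoreline breaks.

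\subsection{Singularities in Geostrophic Flows}
Bourgeois and Beale \cite{bb} and Desjardins and Grenier \cite{dg} derived the three-dimensional system from the primitive equations. The global classical solutions in \cite{bb} are horizontally periodic and have no buoyancy variation on the boundary. Puel and Vasseur \cite{pv} built global weak solutions in a half-space by rewriting the system in terms of $\nabla\Psi$. In cylinders, Novack and Vasseur obtained global weak solutions \cite{nv18}, and later local classical solutions for data $\Lop\Psi_0$ and $\theta_0$ which vanish near the edges \cite{nv19}. For the linearized primitive equations, the study of containers of general shape and of their conserved quantities goes back to Howard and Siegmann \cite{hs}.

For SQG, the front proposed in \cite{cmt} is based on a hyperbolic saddle, and C\'ordoba \cite{cordoba} excluded finite-time collapse of such a saddle. Recent papers such as \cite{cmx} list blow-up from smooth data as an open problem. Singular solutions of infinite energy were found by Castro and C\'ordoba \cite{cc}, and one-dimensional reductions are studied by Hou, Qin, Sire, and Wu \cite{hqsw}. In the presence of a wall, Constantin and Nguyen \cite{cn} and Jeong, Kim, and Miura \cite{jkm} proved local well-posedness for buoyancy vanishing on the boundary. One of the stated aims of \cite{jkm} is to find a setting in which an SQG singularity can be established.

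Boundaries are known to produce singularities in the generalized SQG family, in which the velocity is $\grad^\perp(-\lap)^{-1+\alpha}\theta$. Kiselev, Ryzhik, Yao, and Zlato\v{s} \cite{kryz} proved this for patches and small $\alpha$. Zlato\v{s} \cite{zlatos} proved it for smooth data on the half-plane when $0<\alpha\leq\frac14$, while SQG corresponds to $\alpha=\frac12$. Elgindi and Jeong \cite{ej} used an acute corner to obtain both well-posedness and blow-up for the Boussinesq system, in a scale-invariant class. Our use of the edge is similar in spirit to theirs, although the mechanism is different. More recently, layer cascades have given blow-up with a smooth force for the Euler, Boussinesq, and porous media equations; see \cite{cfm} for an account. To our knowledge, the literature contains no finite-time singularity for the unforced three-dimensional quasi-geostrophic system from smooth data of finite energy, and no earlier use of \eqref{burgers}.

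Section \ref{derivation} gives a formal derivation of the boundary conditions, on which the proofs do not depend. Section \ref{elliptic} treats the elliptic problem, and Section \ref{proofs} proves the results stated above.

\section{Derivation from Primitive Equations}\label{derivation}
\subsection{The Expansion in the Rossby Number}
We follow \cite{bb} and \cite[Section 2]{nv18}. Let $v$ and $w$ be the horizontal and vertical velocities, $p$ the pressure, and $\varrho$ the density perturbation. With Rossby number $\epsilon$, the scaled equations are
\begin{gather*}
\frac{Dv}{Dt}+\frac{(1+\epsilon\beta_0x_2)v^\perp+\grad p}{\epsilon}=0,\qquad \frac{Dw}{Dt}+\frac{\varrho+\partial_zp}{\epsilon}=0,\qquad
\frac{D\varrho}{Dt}-\frac{w}{\epsilon\lambda}=0,
\end{gather*}
where $(v,w)$ is divergence free and tangent to $\partial D$. Expand in powers of $\epsilon$ and write $\Psi=p^{(0)}$. The leading order gives $v^{(0)}=\grad^\perp\Psi$, $w^{(0)}=0$, and $\varrho^{(0)}=-\partial_z\Psi$. With $d_g=\partial_t+\grad^\perp\Psi\cdot\grad$, the next order is
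\begin{equation}\label{firstorder}
d_g\tilde\nabla\Psi+\beta_0\Psi e_1=\grad^\perp\big(p^{(1)}-\beta_0x_2\Psi\big)-\big(v^{(1)},w^{(1)}\big).
\end{equation}
The divergence of \eqref{firstorder} is $(QG1)$, and its vertical component on the lid is $(QG2)$.

\subsection{The Sloping Boundary}
Since $v^{(0)}$ is horizontal and tangent to $\Bot$, the function $\Psi$ is constant on each curve $\Gamma_z\times\{z\}$. This is $(QG3)$. Now take the scalar product of \eqref{firstorder} with the normal vector $n=(\nu_s,-1/|\grad h|)$ and integrate over that curve. The last term drops out by impermeability. The term containing $\grad^\perp$ on the right is a tangential derivative. The term $\beta_0\Psi e_1\cdot n$ has integral zero because $\Psi$ is constant on the curve. Finally, \eqref{locallaw} shows that
$$ \big(\grad^\perp\Psi\cdot\grad\,\tilde\nabla\Psi\big)\cdot n=\frac12\,\nu_s^\perp\cdot\grad\Big(|\grad\Psi|^2+\lambda(\partial_z\Psi-\partial_zc)^2\Big), $$
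which is again a tangential derivative. Only the integral of $\partial_t\tilde\nabla\Psi\cdot n$ remains, and its vanishing is $(QG4)$.

\section{The Elliptic Problem}\label{elliptic}
In this section $D$ is a bowl. Constants depend only on $D$, $\lambda$, and the H\"older exponents involved.

\subsection{Building a Variational Solution}
There is a smooth diffeomorphism $\Phi$ from the closed unit disc onto $\bar\Omega$ such that
$$ h(\Phi(y))=h_{\max}(1-|y|^2). $$
Indeed, the Morse lemma provides $\Phi$ near $y=0$. One continues it along a vector field which is radial in the Morse chart and along which $(1-h/h_{\max})^{1/2}$ grows at unit rate.

Let $R_\tau$ be the rotation by the angle $\tau\in\T$, let $\langle\cdot\rangle$ denote the average over rotations, and let $J=|\det\nabla\Phi|$. Define $\Pi$ by
$$ (\Pi v)\circ\Phi=\frac{\langle J\,(v\circ\Phi)\rangle}{\langle J\rangle}. $$
This formula shows that $\Pi$ is bounded on every H\"older space on $\bar\Omega$. By the coarea formula, $\Pi v$ is the mean of $v$ over each isobath with respect to $d\omega/|\grad h|$. It is the orthogonal projection of $L^2(\Omega)$ onto the functions which are constant on isobaths.

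We write $\phi^+(x)=\phi(x,0)$ and $\phi^-(x)=\phi(x,-h(x))$ for the two traces, and we set
$$ Nu=-\big(\grad h\cdot\grad u+\lambda\partial_zu\big)^-,\qquad a(u,\phi)=\int_D\tilde\nabla u\cdot\nabla\phi .$$
Condition $(QG4)$ then says that $\Pi N\Psi$ is independent of time. The domain $D$ is Lipschitz. If $u\in C^1(\bar D)$, $\Lop u\in L^2(D)$ and $\phi\in H^1(D)$, then
\begin{equation}\label{green}
a(u,\phi)=-\int_D\phi\,\Lop u+\int_\Omega(\partial_zu)^+\phi^++\int_\Omega (Nu)\,\phi^- .
\end{equation}
The problem to be solved at each time is
\begin{equation}\tag{$E$}
\Lop u=f,\qquad(\partial_zu)^+=g,\qquad u^-=\Pi u^-,\qquad\Pi Nu=\Pi j .
\end{equation}
As in \cite{nv18}, we build the third condition into the function space.

\begin{definition}
Let $\V=\{\phi\in H^1(D):\phi^-=\Pi\phi^-\}$. Let $\Hilbert$ be the subspace of $\V$ on which $\int_\Omega\phi^-=0$, with the inner product $a$.
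\end{definition}

By Poincar\'e's inequality, the norm of $\Hilbert$ is equivalent to the $H^1$ norm. Hence for $f,g,j$ in $L^2$ there is a unique $u\in\Hilbert$, depending linearly and continuously on the data, such that
\begin{equation}\tag{$V$}
a(u,\phi)=-\int_Df\phi+\int_\Omega g\phi^++\int_\Omega j\phi^-\qquad\forall\phi\in\Hilbert .
\end{equation}
We call the data \emph{compatible} if $\int_Df=\int_\Omega(g+j)$. In that case $(V)$ holds for all $\phi\in\V$, and \eqref{green} shows that $(V)$ is equivalent to $(E)$ for $u\in\Hilbert\cap C^2(\bar D)$. Any data can be made compatible by adding a constant to $j$, and this does not change $u$.

\subsection{Higher Regularity}

\begin{theorem}\label{schauder}
Let $s\in(1,\mu)\setminus\mathbb{N}$ and $g,j\in C^{s-1}(\bar\Omega)$. Let $f\in L^\infty(D)$ be of the form $f=\Div F$ with $F\in C^{s-1}(\bar D)$. Then the solution of $(V)$ belongs to $C^s(\bar D)$, and
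$$\|u\|_{C^s}\leq C\big(\|F\|_{C^{s-1}}+\|g\|_{C^{s-1}}+\|j\|_{C^{s-1}}\big).$$
If $s>2$, the same holds for all $f\in C^{s-2}(\bar D)$, with $\|f\|_{C^{s-2}}$ in place of $\|F\|_{C^{s-1}}$.
\end{theorem}

The proof rests on four lemmas. The first two deal with the nonlocal condition on the bottom, and the other two with the shoreline. For the ordinary Dirichlet--Neumann problem, H\"older regularity at a sufficiently acute edge is classical; see Azzam and Kreyszig \cite{ak1,ak2}. We borrow from the theory of corner problems the subtraction of a Taylor expansion and the use of a barrier. The additional task here is to control the unknown boundary value $u^-$.

We first fix notation. Put $k=\lfloor s\rfloor$. Extend the parameter $\sigma$ from \eqref{burgers} to a neighborhood of $\partial\Omega$ so that it is constant along normals, and let $\eta=h(x)$. In any basin, $(\eta,\sigma)$ are positively oriented coordinates near $\partial\Omega$, and
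\begin{equation}\label{coords}
dx=\mathcal{J}(\eta,\sigma)\,d\eta\,d\sigma,\qquad \mathcal{J}(0,\sigma)=1 .
\end{equation}
Let $m(\sigma)=\tan\gamma(\sigma)$ and $\xi=\eta/m(\sigma)$, so that
\begin{equation}\label{almost}
|\grad\xi|=1+O(\eta),\qquad\grad\xi\cdot\grad\sigma=O(\eta),\qquad\lambda=1+O(\eta)\quad\text{in }D .
\end{equation}
In the polar coordinates $(\xi,-z)=r(\cos\vartheta,\sin\vartheta)$, the basin is given near $\Sigma$ by $0<\vartheta<\gamma(\sigma)$. In $D$, both $r$ and $h$ are comparable to the distance from $\Sigma$.

Let $\kappa>0$ be a non-integer. A function on $\bar D$ or $\bar\Omega$ is \emph{flat of order $\kappa$} if it is $C^\kappa$ and all of its derivatives of order less than $\kappa$ vanish on the shoreline. Its norm is the $C^\kappa$ norm. Fix a small $\delta>0$. Then $v$ is flat of order $\kappa$ if and only if, for all $X=(x,z)\notin\Sigma$,
\begin{equation}\label{flat}
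\|v(X+\rho\,\cdot)\|_{C^\kappa}\leq C\rho^\kappa,\qquad\rho=\delta h(x),
\end{equation}
where the norm is taken over the part of the unit ball on which the function is defined. One direction is Taylor's formula. For the other, note that two points either lie in one such ball or are at a distance from each other which controls both of their distances from $\Sigma$.

In the first lemma, $\E=L^2(\T)$, $\E_0$ is a closed subspace of $\E$, and $B_R^+=\{Y\in\R^3:|Y|<R,\ Y_3>0\}$. We call $W\in H^1(B_R^+;\E)$ \emph{admissible} if its trace on $\{Y_3=0\}$ takes values in $\E_0$. The cases $\E_0=\{0\}$ and $\E_0=\E$ are the usual Schauder estimates for the Dirichlet and conormal problems.

\begin{lemma}[Vector-Valued Estimate]\label{vector}
Let $A(Y,\tau)$ be symmetric, uniformly elliptic matrices, whose derivatives in $Y$ are bounded uniformly in $\tau\in\T$. Suppose that $W$ is admissible and that
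$$\int_{B_1^+}\int_\T(A\nabla W-F)\cdot\nabla V\,d\tau\,dY=0$$
for every admissible $V$ which vanishes on $\{|Y|=1\}$. Then
$$\|\nabla W\|_{C^{s-1}(B_{1/2}^+;\E^3)}\leq C\big(\|\nabla W\|_{L^2(B_1^+;\E^3)}+\|F\|_{C^{s-1}(B_1^+;\E^3)}\big),$$
where $C$ depends only on $s$ and the bounds for $A$.
\end{lemma}
\begin{proof}
We use Campanato's method; see \cite[Chapter 5]{gm}. The Sobolev and Campanato embeddings hold for $\E$-valued functions, as one sees by pairing with unit vectors of $\E$.

Suppose first that $A$ and $F$ do not depend on $Y$. Let $e=(e_1,e_2,e_3)\in\E^3$ be the mean of $\nabla W$, and write $e_i=e_i^0+e_i^\perp$ according to $\E=\E_0\oplus\E_0^\perp$. Tangential translations and scalar cutoffs preserve admissibility. By difference quotients, the functions $\partial_iW-e_i^0$ for $i=1,2$, and all of their tangential derivatives, are therefore admissible solutions with $F=0$ on smaller half-balls. They satisfy Caccioppoli's inequality. The equation $A:\nabla^2W=0$ gives the remaining derivatives, and so
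$$\sup_{B_{1/2}^+}\|\nabla^2W\|\leq C\|\nabla^2W\|_{H^2(B_{1/2}^+)}\leq C\sum_{i=1,2}\|\partial_iW-e_i^0\|_{L^2(B_1^+)} .$$
The trace of $W^\perp-e^\perp\cdot Y$ on $\{Y_3=0\}$ is $-e_1^\perp Y_1-e_2^\perp Y_2$. The trace and Poincar\'e inequalities thus give $\|e_1^\perp\|+\|e_2^\perp\|\leq C\|\nabla W-e\|_{L^2}$. Hence
\begin{equation}\label{frozen}
\sup_{B_{1/2}^+}\|\nabla^2W\|\leq C\|\nabla W-e\|_{L^2(B_1^+)} .
\end{equation}

Next let $s=1+\alpha<2$, and normalize the sum of the two norms on the right side of the claim to be $1$. For half-balls with a fixed center on $\{Y_3=0\}$, put
$$ I_0(R)=\int_{B_R^+}\|\nabla W\|^2,\qquad I_1(R)=\min_{e\in\E^3}\int_{B_R^+}\|\nabla W-e\|^2 .$$
Freeze $A$ and $F$ at the center. Let $W_R$ be the admissible solution of the frozen problem on $B_R^+$ which equals $W$ on the curved boundary; it exists by the Lax--Milgram theorem. Testing with $W-W_R$ gives
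$$\int_{B_R^+}\|\nabla(W-W_R)\|^2\leq CR^2I_0(R)+CR^{3+2\alpha}.$$
Combining this with \eqref{frozen} for $W_R$, we find for $\rho\leq R$ that
\begin{align*}
I_0(\rho)&\leq C\big((\rho/R)^3+R^2\big)I_0(R)+CR^{3+2\alpha},\\
I_1(\rho)&\leq C(\rho/R)^5I_1(R)+CR^2I_0(R)+CR^{3+2\alpha}.
\end{align*}
Iterating the first inequality along a geometric sequence of small radii gives $I_0(\rho)\leq C\rho^{1+2\alpha}$, since $1+2\alpha<3$. Iterating the second then gives $I_1(\rho)\leq C\rho^{3+2\alpha}$. The same inequalities hold for interior balls, and Campanato's characterization of $C^\alpha$ proves the claim.

For $s>2$ we argue by induction on $k$, using a smaller half-ball at each stage. The tangential difference quotients of $W$ solve the same problem with data bounded in $C^{s-2}$. Their gradients are bounded in $L^2$ by Caccioppoli's inequality. Therefore $\nabla\partial_1W$ and $\nabla\partial_2W$ are bounded in $C^{s-2}$, and the equation gives the same bound for $\partial_3^2W$.
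\end{proof}

\begin{lemma}[Effect of the Bottom]\label{bottom}
Let $w\in\V$ and $F\in C^{s-1}(\bar D)$ satisfy $\|w\|_{H^1}+\|F\|_{C^{s-1}}\leq1$. Suppose that $a(w,\phi)=\int_DF\cdot\nabla\phi$ for all $\phi\in\V$ with $\phi^+=0$.
\begin{enumerate}
\item For each compact $K\subset\Omega$ we have $\|w^-\|_{C^s(K)}\leq C_K$.
\item Suppose also that $F$ is flat of order $s-1$ and that $\int_{D\cap\{h<\rho\}}|\nabla w|^2\leq\rho^{2s}$ for all $\rho>0$. Then there is a constant $c_0$ such that $w^--c_0$ is flat of order $s$, and $\|w^-\|_{C^s(\bar\Omega)}\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the coordinates $Y=(\Phi^{-1}(x),z+h(x))$, the basin becomes the solid of revolution
$$\{0<Y_3<h_{\max}(1-Y_1^2-Y_2^2)\},$$
and $\V$ consists of the $H^1$ functions with radial trace on $\{Y_3=0\}$. The equation becomes $\int(\hat A\nabla w-\hat F)\cdot\nabla\phi\,dY=0$, where $\hat A$ is smooth, symmetric and positive definite, and $\hat F$ is a smooth matrix times $F$. Let $R_\tau$ act on $(Y_1,Y_2)$, and define
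\begin{gather*}
W(Y,\tau)=w(R_\tau Y),\qquad A(Y,\tau)=R_{-\tau}\hat A(R_\tau Y)R_\tau,\\
F'(Y,\tau)=R_{-\tau}\hat F(R_\tau Y).
\end{gather*}
Take for $\E_0$ the constant functions of $\tau$. Then $W$ is admissible, and its trace is the scalar function $w^-$.

Fix $x_0\in\Omega$. Let $B^+$ be the half-ball with center $Y_0=(\Phi^{-1}(x_0),0)$ and radius $\rho=\delta h(x_0)$, which does not meet the lid. Let $V$ be admissible on $B^+$ and vanish on its curved boundary, and extend it by zero. The function
$$\phi(Y)=\int_\T V(R_{-\tau}Y,\tau)\,d\tau$$
belongs to $H^1$ and vanishes on the lid. Its trace on the bottom is radial, because the trace of $V$ does not depend on $\tau$. We may thus use $\phi$ as a test function. The change of variables $Y\mapsto R_\tau Y$ gives
$$\int_{B^+}\int_\T(A\nabla W-F')\cdot\nabla V\,d\tau\,dY=0 .$$
Lemma \ref{vector} now proves (1).

For (2), let $x_0$ be near $\partial\Omega$, so that $|Y_0|\geq\frac12$. A given point lies in $R_\tau B^+$ only for a set of $\tau$ of measure at most $C\rho$. Consequently
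$$\rho^{-3}\int_{B^+}\int_\T|\nabla W|^2\leq C\rho^{-2}\int_{D\cap\{h<C\rho\}}|\nabla w|^2\leq C\rho^{2s-2}.$$
Apply Lemma \ref{vector} to $\rho^{-1}W(Y_0+\rho\,\cdot)$, and use \eqref{flat} for $F$. The result is \eqref{flat} for $\grad w^-$, with $\kappa=s-1$. So $\grad w^-$ is flat of order $s-1$, and we let $c_0$ be the value of $w^-$ on $\partial\Omega$.
\end{proof}

\begin{lemma}[Effect of Flat Data]\label{flatdata}
Let $d$ be flat of order $s$ on $\bar\Omega$, and let $g,j$ be flat of order $s-1$, all with norms at most $1$. Let $|\nabla^nf|\leq h^{s-2-n}$ in $D$ for $0\leq n\leq k$. Suppose that $\|w\|_{H^1}\leq1$, that $w^--d$ is constant on isobaths, and that
$$a(w,\phi)=-\int_Df\phi+\int_\Omega g\phi^++\int_\Omega j\phi^-\qquad\forall\phi\in\V .$$
Then $\|w\|_{C^s(\bar D)}\leq C$.
\end{lemma}
\begin{proof}
Note that $f\in L^2(D)$, since $s>1$. Fix $s'\in(s,\mu)$.

\emph{Step 1: Divergence form.} Set
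$$G(x,z)=-j(x)+\int_{-h(x)}^zf(x,z')\,dz' .$$
The derivatives of order $n\leq k$ of the integral are $O(h^{s-1-n})$, so $G$ is flat of order $s-1$. The same is then true of $F=Ge_3-\grad d$ and of $\tilde g=g-G^+$. The function $\tilde w=w-d(x)$ lies in $\V$, and an integration by parts in $z$ gives
\begin{equation}\label{divform}
a(\tilde w,\phi)=\int_DF\cdot\nabla\phi+\int_\Omega\tilde g\phi^+\qquad\forall\phi\in\V .
\end{equation}
By Lemma \ref{bottom}(1) and the usual Schauder estimates, $\tilde w$ and $w$ are bounded in $C^s$ on compact subsets of $\bar D\setminus\Sigma$.

\emph{Step 2: Decay of the energy.} Let $\zeta=r\sin\gamma(\sigma)$, which equals $h$ on the bottom. For small $\rho$ define
$$D_\rho=D\cap\{\zeta<\rho\},\qquad S_\rho=D\cap\{\zeta=\rho\},\qquad E(\rho)=\int_{D_\rho}\tilde\nabla\tilde w\cdot\nabla\tilde w .$$
Then $E'(\rho)=\int_{S_\rho}\tilde\nabla\tilde w\cdot\nabla\tilde w\,d\mathfrak{a}$, where
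$$d\mathfrak{a}=\frac{dS}{|\nabla\zeta|}=\big(1+O(\rho)\big)\frac{\rho\,m}{\sin^2\gamma}\,d\vartheta\,d\sigma .$$
The surface $S_\rho$ meets the bottom along an isobath, where $\tilde w$ takes a constant value $c_\rho$. Put $v=\tilde w-c_\rho$. For any Lipschitz cutoff $\chi$, the function $v\chi(\zeta)$ belongs to $\V$. We use it in \eqref{divform} and let $\chi$ tend to the indicator function of $[0,\rho)$. This gives
\begin{equation}\label{tube}
E(\rho)=\int_{S_\rho}v\,(\tilde\nabla\tilde w-F)\cdot\nabla\zeta\,d\mathfrak{a}+\int_{D_\rho}F\cdot\nabla\tilde w+\int_{\{\zeta^+<\rho\}}\tilde gv^+ .
\end{equation}
For fixed $\sigma$, the section of $S_\rho$ is the arc $r=\rho/\sin\gamma$, $0<\vartheta<\gamma$, and $v$ vanishes at its end $\vartheta=\gamma$. The sharp Poincar\'e inequality on this arc gives
\begin{equation}\label{arc}
\|v\|_{L^2(d\vartheta)}\leq\frac{2\gamma}{\pi}\|\partial_\vartheta\tilde w\|_{L^2(d\vartheta)}\leq\frac{\rho}{\mu\sin\gamma}\,\|r^{-1}\partial_\vartheta\tilde w\|_{L^2(d\vartheta)} .
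\end{equation}
By \eqref{almost}, on $S_\rho$ we have
\begin{align*}
\tilde\nabla\tilde w\cdot\nabla\zeta&=\sin\gamma\,\partial_r\tilde w+O(\rho)|\nabla\tilde w|,\\
|\partial_r\tilde w|^2+|r^{-1}\partial_\vartheta\tilde w|^2&\leq(1+C\rho)\,\tilde\nabla\tilde w\cdot\nabla\tilde w .
\end{align*}
The Cauchy--Schwarz inequality on each arc therefore yields
$$\int_{S_\rho}v\,\tilde\nabla\tilde w\cdot\nabla\zeta\,d\mathfrak{a}\leq\frac{1+C\rho}{2\mu}\,\rho E'(\rho).$$
Moreover, \eqref{arc} and the scaled trace and Friedrichs inequalities on each sector $\{\sigma=\text{const}\}$ of $D_\rho$ give
$$\int_{S_\rho}v^2\,d\mathfrak{a}\leq C\rho^2E',\qquad\int_{\{\zeta^+<\rho\}}|v^+|^2\leq C\rho E+C\int_{S_\rho}v^2\,d\mathfrak{a}.$$
Since $|F|+|\tilde g|\leq C\rho^{s-1}$ on $D_\rho$, the other three terms in \eqref{tube} are at most $C\rho^s(E+\rho E')^{1/2}$. By Young's inequality there is $\rho_0>0$ such that
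$$2s'E(\rho)\leq\rho E'(\rho)+C\rho^{2s},\qquad0<\rho\leq\rho_0 .$$
In other words, $(\rho^{-2s'}E)'\geq-C\rho^{2s-2s'-1}$. Integrating from $\rho$ to $\rho_0$ shows that $E(\rho)\leq C\rho^{2s}$. Lemma \ref{bottom}(2), applied to a fixed multiple of $\tilde w$, now shows that $w^--c_0$ is flat of order $s$ with bounded norm, for some bounded constant $c_0$.

\emph{Step 3: A barrier.} Choose $\epsilon>0$ with $s'\max\gamma+\epsilon<\frac\pi2$, and let $U=r^s\cos(s'\vartheta+\epsilon)$. Then $U$ is comparable to $r^s$. By \eqref{almost},
$$\Lop U=(s^2-s'^2)r^{-2}U+O(r^{s-1}),\qquad(\partial_zU)^+=s'r^{s-1}\sin\epsilon .$$
Decrease $\rho_0$ if necessary. For a large constant $K$, we then have $K\Lop U\leq-|f|$ in $D_{\rho_0}$ and $K\partial_zU\geq|g|$ on its lid. By Steps 1 and 2, we can also arrange that $KU\geq|w-c_0|$ on the rest of its boundary. Let $Z=\pm(w-c_0)-KU$, and let $\phi=\max(Z,0)$ in $D_{\rho_0}$ and $\phi=0$ elsewhere. Since $\phi^-=0$, we have $\phi\in\V$. The equation and \eqref{green} give $a(\phi,\phi)=a(Z,\phi)\leq0$. Hence $|w-c_0|\leq Ch^s$.

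Finally, a ball of radius $2\delta h(x)$ about a point $(x,z)\in\bar D\setminus\Sigma$ cannot meet both the lid and the bottom. The rescaled interior, Dirichlet, or conormal Schauder estimate on this ball gives \eqref{flat} for $w-c_0$ with $\kappa=s$.
\end{proof}

\begin{lemma}[Effect of the Shoreline]\label{jets}
Let $d\in C^s(\bar\Omega)$ and $g,j\in C^{s-1}(\bar\Omega)$ have norms at most $1$. There are a function $P$ with $\|P\|_{C^s(\bar D)}\leq C$, smooth away from $\Sigma$, and a polynomial $p$ of degree at most $k$ with coefficients bounded by $C$, such that
\begin{enumerate}
\item $|\nabla^n\Lop P|\leq Ch^{s-2-n}$ for $0\leq n\leq k$;
\item $(\partial_zP)^+-g$ is flat of order $s-1$;
\item $P^--d-p(h)$ is flat of order $s$;
\item $\Pi(NP-j)$ is flat of order $s-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the coordinates $(\eta,z,\sigma)$, in which $D$ is the wedge $-\eta<z<0$ near $\Sigma$. We first determine $p=\sum_{n=1}^kp_n\eta^n$ and the Taylor expansion $\sum_{n=0}^kP_n$ of $P$ in $(\eta,z)$. Here $P_n$ is a homogeneous polynomial of degree $n$ whose coefficients are $C^{s-n}$ functions of $\sigma$. Take $P_0=d(0,\sigma)$.

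Let $1\leq n\leq k$, and suppose that $P_0,\dots,P_{n-1}$ are known. We require the vanishing of the term of degree $n-2$ in $\Lop P$, the terms of degree $n-1$ in (2) and (4), and the term of degree $n$ in (3). Using \eqref{coords} for (4), these conditions take the form
\begin{gather}
(m^2\partial_\eta^2+\partial_z^2)P_n=f_n,\quad\partial_zP_n(1,0,\sigma)=g_n,\quad P_n(1,-1,\sigma)=d_n+p_n,\label{local}\\
\int\big(m^2\partial_\eta+\partial_z\big)P_n(1,-1,\sigma)\,d\sigma=j_n .\label{nonlocal}
\end{gather}
The first equation is void when $n=1$. The functions $g_n,d_n\in C^{s-n}$ are Taylor coefficients of $g$ and $d$. The homogeneous polynomial $f_n$ and the number $j_n$ are determined by $j$ and by the $P_i$ with $i<n$. A count of degrees shows that $P_i$ is differentiated at most $n-i$ times in $\sigma$ in these expressions. Thus they are well defined, and the coefficients of $f_n$ are $C^{s-n}$.

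For fixed $\sigma$ and $p_n$, \eqref{local} consists of $n+1$ linear equations for $n+1$ coefficients. A solution of the homogeneous system is harmonic in $(\xi,z)$ and even in $z$, so it is a multiple of $r^n\cos n\vartheta$. It vanishes at $\vartheta=\gamma$, and $n\gamma<\frac\pi2$, so it is zero. The system is therefore invertible, with an inverse which is smooth in $\sigma$. Increasing $p_n$ by $1$ adds to $P_n$ the polynomial
$$Q_n=\frac{\sin^n\gamma}{\cos n\gamma}\,r^n\cos n\vartheta ,$$
and a computation gives
$$\big(m^2\partial_\eta+\partial_z\big)Q_n(1,-1,\sigma)=n\tan\gamma\,\tan n\gamma>0 .$$
Exactly one value of $p_n$ therefore satisfies \eqref{nonlocal}. This determines $P_n$, with coefficients in $C^{s-n}$.

To construct $P$, choose $\chi\in C_c^\infty(\R)$ with integral $1$ and with vanishing moments of orders $1,\dots,k$. Replace each coefficient $e(\sigma)$ of $P_n$ by
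$$\tilde e(\eta,\sigma)=\int e(\sigma-\eta y)\chi(y)\,dy .$$
This operation fixes polynomials of degree at most $k$. By subtracting a Taylor polynomial of $e$, we get $|\tilde e-e|\leq C\eta^{s-n}$ and $|\nabla^i\tilde e|\leq C_i\eta^{s-n-i}$ for $i>s-n$. Let $P$ be the sum of the modified polynomials, multiplied by a cutoff in $\eta$. As $|z|\leq\eta$, we obtain
\begin{equation}\label{symbol}
P=\sum_{n=0}^kP_n+O(\eta^s),\qquad|\nabla^iP|\leq C_i\eta^{s-i}\quad\text{for }i>s .
\end{equation}
The bound with $i=k+1$ implies that $\|P\|_{C^s}\leq C$. Indeed, to compare $\nabla^kP$ at two points a distance $\rho$ apart, translate both by $\rho$ in the $\eta$ direction and integrate along the three resulting segments.

By \eqref{symbol}, $P$ has the prescribed Taylor expansion at every $\sigma$, and this gives (2)--(4). If $s>2$, it also shows that $\Lop P$ is flat of order $s-2$, which gives (1) for $n<s-2$. For $n>s-2$, (1) follows directly from \eqref{symbol}.
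\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Normalize the sum of the norms of $F,g,j$ to be $1$. The identity $\int_Df\phi=\int_{\partial D}\phi\,F\cdot\nu-\int_DF\cdot\nabla\phi$ shows that $\|u\|_{H^1}\leq C$. It also shows that we can make the data compatible by adding a bounded constant to $j$.

Extend $F$ to a ball containing $\bar D$, and solve $\Lop v=\Div F$ in that ball with zero boundary values. Classical Schauder theory gives $\|v\|_{C^s}\leq C$. Apply Lemma \ref{jets} to the triple
$$\big(-v^-,\ g-(\partial_zv)^+,\ j-Nv\big),$$
and let $w=u-v-P$. The function $d=p(h)-v^--P^-$ is flat of order $s$, and $w^--d=u^--p(h)$ is constant on isobaths. By \eqref{green}, for all $\phi\in\V$,
$$a(w,\phi)=\int_D\phi\,\Lop P+\int_\Omega\big(g-(\partial_zv+\partial_zP)^+\big)\phi^++\int_\Omega\Pi(j-Nv-NP)\,\phi^- .$$
Lemma \ref{flatdata} applies to a fixed multiple of $w$, and so $\|u\|_{C^s}\leq C$. For the last assertion, take for $F$ the gradient of the Newtonian potential of a compactly supported $C^{s-2}$ extension of $f$.
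\end{proof}

Since the theorem covers exponents on both sides of $2$, it implies an estimate of the type used by Beale, Kato, and Majda \cite{bkm}.

\begin{corollary}[Logarithmic Estimate]\label{log}
Let $s\in(2,\mu)\setminus\mathbb{N}$, and set
\begin{align*}
M_0&=\|f\|_{L^\infty}+\|g\|_{C^1}+\|j\|_{C^1},\\
M_s&=\|f\|_{C^{s-2}}+\|g\|_{C^{s-1}}+\|j\|_{C^{s-1}} .
\end{align*}
Then the solution of $(V)$ satisfies $\|u\|_{C^2}\leq C(1+M_0)\log(e+M_s)$.
\end{corollary}
\begin{proof}
We may assume that $s=2+2\epsilon<3$. Extend the data to the whole space by Stein's extension operator \cite[Chapter VI]{stein}. It is bounded on every $W^{n,\infty}$, and hence on H\"older spaces by interpolation. Let $f_n,g_n,j_n$ be the mollifications at scale $2^{-n}$, and let $u_n$ be the corresponding solution of $(V)$. The difference of two consecutive mollifiers has integral zero, so it is the divergence of a smooth, compactly supported field. By scaling, $f_{n+1}-f_n=\Div F_n$, with
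$$\|F_n\|_{C^{1\pm\epsilon}}+\|g_{n+1}-g_n\|_{C^{1\pm\epsilon}}+\|j_{n+1}-j_n\|_{C^{1\pm\epsilon}}\leq C2^{\pm n\epsilon}M_0 .$$
Theorem \ref{schauder} gives $\|u_{n+1}-u_n\|_{C^{2\pm\epsilon}}\leq C2^{\pm n\epsilon}M_0$. Interpolating, we get $\|u_{n+1}-u_n\|_{C^2}\leq CM_0$. The theorem also gives $\|u_0\|_{C^2}\leq CM_0$ and $\|u-u_n\|_{C^{2+\epsilon}}\leq C2^{-n\epsilon}M_s$. Thus $\|u\|_{C^2}\leq C(n+1)M_0+C2^{-n\epsilon}M_s$, and we take the least $n\geq0$ with $2^{n\epsilon}\geq M_s$.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}
\subsection{Approximate Solutions}
Let $D$, $s$ and $\Psi_0$ be as in Theorem \ref{main}, and put $j_0=\Pi N\Psi_0$. For $M,T>0$ with $MT\leq1$, let
$$\mathcal{K}=\{P\in C([0,T];\Hilbert):\|P(t)\|_{C^s}\leq M\text{ for all }t\}.$$
By the Arzel\`a--Ascoli theorem, $\mathcal{K}$ is closed in $C([0,T];\Hilbert)$, and its elements are continuous with values in $C^2(\bar D)$. As in \cite{nv18,nv19}, we define a map $S$ on $\mathcal{K}$ by transporting the data of the elliptic problem.

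\begin{enumerate}[label=Step \arabic*:]
\item For $P\in\mathcal{K}$, the field $\grad^\perp P$ is horizontal and divergence free. It is tangent to $\Bot$, because $(\grad^\perp P)^-\cdot\grad h=\grad^\perp(P^-)\cdot\grad h=0$. Let $X_P(t,t')$ be its flow from time $t'$ to time $t$. This is a volume-preserving diffeomorphism of $\bar D$. It preserves area on the lid and maps each curve $\Gamma_z\times\{z\}$ to itself. Since $MT\leq1$, its $C^{s-1}$ norm is at most $C(D,s)$.
\item Put $q(t)=q_0\circ X_P(0,t)$ and $\theta(t)=\theta_0\circ X_P(0,t)$. The triple $(q-\beta_0x_2,\theta,j_0)$ is compatible at $t=0$ by \eqref{green}. It remains compatible because $\int_Dq$ and $\int_\Omega\theta$ are constant.
\item Let $S(P)(t)$ be the solution of $(V)$ with these data.
\end{enumerate}
Then $S(P)\in C([0,T];\Hilbert)$ and $S(P)(0)=\Psi_0$. By Theorem \ref{schauder}, $S(P)(t)$ solves $(E)$, and there is $C_0=C_0(D,\lambda,s)\geq1$ such that
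\begin{equation}\label{selfmap}
\|S(P)(t)\|_{C^s}\leq C_0\big(\|\Psi_0\|_{C^s}+|\beta_0|\big).
\end{equation}

In the next lemma we turn the nonlinear term on the lid into a volume integral. This is a form of the reformulation used in \cite{pv,nv18}.

\begin{lemma}[Stability]\label{stability}
For $i=1,2$, let $P_i\in\mathcal{K}$, and let $Q_i$ be obtained from $P_i$ and an initial value $\Psi_{0,i}\in\X^s$ by Steps 1--3. If $\|\Psi_{0,i}\|_{C^s}+|\beta_0|\leq M$, then
$$\|(Q_2-Q_1)(t)\|_\Hilbert\leq C\|\Psi_{0,2}-\Psi_{0,1}\|_\Hilbert+CM\int_0^t\|(P_2-P_1)(t')\|_\Hilbert\,dt' .$$
\end{lemma}
\begin{proof}
Fix $t$. Let $\phi=(Q_2-Q_1)(t)$ and $\phi_{t'}=\phi\circ X_{P_1}(t,t')$. The function $\phi_{t'}$ is $C^1$ in all variables and is transported by $\grad^\perp P_1$. As the flow preserves isobaths, $\phi_{t'}^-=\phi^-$. Hence $\phi_{t'}\in\Hilbert$, and $\|\phi_{t'}\|_\Hilbert\leq C\|\phi\|_\Hilbert$. Let $q_i,\theta_i,j_i$ be the quantities from Step 2, and define
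$$I_i(t')=-\int_Dq_i(t')\phi_{t'}+\int_\Omega\theta_i(t')\phi_{t'}^++\int_\Omega j_i\phi^- .$$
By $(V)$, we have $I_2(t')-I_1(t')=a\big((Q_2-Q_1)(t'),\phi_{t'}\big)$. Differentiating in Lagrangian coordinates shows that $I_1$ is constant and that, with $P=P_2-P_1$,
$$\frac{dI_2}{dt'}=-\int_Dq_2\,\grad^\perp P\cdot\grad\phi_{t'}+\int_\Omega\theta_2\big(\grad^\perp P\cdot\grad\phi_{t'}\big)^+ .$$
The field $G=\nabla P\times\nabla\phi_{t'}$ is continuous and weakly divergence free, and its vertical component is $\grad^\perp P\cdot\grad\phi_{t'}$. Up to sign, its flux density through $\Bot$ is the Jacobian of $(P^-,\phi^-)$. This Jacobian vanishes, since both functions are constant on isobaths. We regard $\theta_2$ as a function on $D$ which is independent of $z$. The divergence theorem then shows that the integral over the lid equals $\int_DG\cdot\grad\theta_2$. Therefore
$$\Big|\frac{dI_2}{dt'}\Big|\leq C\big(\|q_2\|_{L^\infty}+\|\grad\theta_2\|_{L^\infty}\big)\|P\|_\Hilbert\|\phi\|_\Hilbert\leq CM\|P\|_\Hilbert\|\phi\|_\Hilbert .$$
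Since $I_2(t)-I_1(t)=\|\phi\|_\Hilbert^2$, integrating over $[0,t]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $M\geq C_0(\|\Psi_0\|_{C^s}+|\beta_0|)$ be positive, and let $T=1/(C_1M)$ with $C_1=C_1(D,\lambda,s)$ large. By \eqref{selfmap} and Lemma \ref{stability}, $S$ is a contraction of $\mathcal{K}$. Its fixed point satisfies Definition \ref{classical}. Conversely, on each sufficiently short time interval a classical solution is a fixed point of the corresponding map $S$. Lemma \ref{stability} and Gr\"onwall's inequality, applied on consecutive intervals, give the stability estimate and hence uniqueness. Restarting the construction produces the maximal solution. It also shows that $\|\Psi(t)\|_{C^s}\to\infty$ as $t\to T^*$ when $T^*<\infty$.
\end{proof}

\subsection{The Continuation Criterion}
\begin{proof}[Proof of Theorem \ref{main}(2)]
In this proof, constants may also depend on $\Psi_0$ and $\beta_0$. Let $u=\grad^\perp\Psi$, $k=\lfloor s\rfloor$, $\alpha=s-k$, and
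$$Y(t)=e+\|q(t)\|_{C^{s-2}}+\|\theta(t)\|_{C^{s-1}} .$$
Suppose that a function $v$ has derivative $F$ along the trajectories of $u$. Differentiating its H\"older quotient along a pair of trajectories gives
$$\|v(t)\|_{C^\alpha}\leq\|v(0)\|_{C^\alpha}+C\int_0^t\big(\|\nabla u\|_{L^\infty}\|v\|_{C^\alpha}+\|F\|_{C^\alpha}\big)\,dt' .$$
We apply this to the derivatives of $q$ of order at most $k-2$, and to those of $\theta$ of order at most $k-1$. In each case $F$ is a sum of products $\partial^i(\nabla u)\,\partial^lv'$ with $|i|+|l|\leq k-2$, where $v'$ is $q$ or $\grad\theta$. By interpolation, the $C^\alpha$ norm of such a product is at most
$$C\big(\|\nabla u\|_{L^\infty}\|v'\|_{C^{s-2}}+\|\nabla u\|_{C^{s-2}}\|v'\|_{L^\infty}\big).$$
The quantities $\|q\|_{L^\infty}$, $\|\theta\|_{L^\infty}$ and $\Pi N\Psi$ are conserved. So Theorem \ref{schauder} and Corollary \ref{log} give
$$\|\Psi\|_{C^s}\leq CY,\qquad\|\Psi\|_{C^2}\leq C\big(1+\|\grad\theta\|_{L^\infty}\big)\log Y .$$
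Altogether,
$$Y(t)\leq C+C\int_0^t\big(1+\|\grad\theta\|_{L^\infty}\big)\,Y\log Y\,dt' .$$
If $T^*$ and $\int_0^{T^*}\|\grad\theta\|_{L^\infty}\,dt$ were both finite, Osgood's lemma would bound $Y$ on $[0,T^*)$. Then $\|\Psi\|_{C^s}$ would be bounded there as well, which we have seen to be impossible.
\end{proof}

\subsection{Passing to the Shoreline}
For classical solutions, the derivation of \eqref{burgers} in the introduction is already rigorous. We now obtain the same equation under the weaker hypotheses of Theorem \ref{strong}.

\begin{proof}[Proof of Theorem \ref{strong}]
We may assume that $s=1+\alpha$ with $\frac12<\alpha<1$. We use the coordinates \eqref{coords} and write $\psi=\Psi^+$. By $(QG3)$,
$$\psi=c(t,-\eta)+\eta\,\bar\theta,\qquad\bar\theta(t,x)=\int_0^1\partial_z\Psi\big(t,x,-yh(x)\big)\,dy .$$
Both $\theta$ and $\bar\theta$ are bounded in $C^\alpha$, and both equal $\Theta$ at $\eta=0$. The function $b(t)=\partial_zc(t,0)$ is continuous, and
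$$\partial_\eta\psi|_{\eta=0}=\Theta-b,\qquad\partial_\sigma\psi=\eta\,\partial_\sigma\bar\theta\quad\text{for }\eta>0 .$$
For test functions $\phi$ supported in the coordinate neighborhood, the equation for $\theta$ reads
\begin{equation}\label{weak}
\iiint\theta\,\big(\mathcal{J}\partial_t\phi+\partial_\eta\psi\,\partial_\sigma\phi-\eta\,\partial_\sigma\bar\theta\,\partial_\eta\phi\big)\,d\eta\,d\sigma\,dt=0 .
\end{equation}
Take $\phi=\varphi(t,\sigma)\,\epsilon^{-1}\chi(\eta/\epsilon)$, where $\varphi$ is smooth and compactly supported in $0<t<T$, and $\chi\in C_c^\infty(0,1)$ has integral $1$. As $\epsilon\to0$, the first two terms converge to $\iint\Theta\,\big(\partial_t\varphi+(\Theta-b)\partial_\sigma\varphi\big)$. The third term equals
$$-\int_0^1y\chi'(y)\,I(\epsilon y)\,dy,\qquad I(\eta)=\iint\varphi\,\theta\,\partial_\sigma\bar\theta\,d\sigma\,dt .$$
Because $\alpha>\frac12$, both $\theta(t,\eta,\cdot)$ and $\bar\theta(t,\eta,\cdot)$ converge to $\Theta(t)$ in $H^{1/2}$ of the circle as $\eta\to0$, uniformly in $t$. The form $(v_1,v_2)\mapsto\int\varphi\,v_1\partial_\sigma v_2$ is continuous on $H^{1/2}\times H^{1/2}$, and by density it equals $-\frac12\int v_1^2\,\partial_\sigma\varphi$ on the diagonal. Since $-\int y\chi'=1$, the third term in \eqref{weak} converges to $-\frac12\iint\Theta^2\partial_\sigma\varphi$. We have shown that, in distributions,
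$$\partial_t\Theta+\partial_\sigma\big(\tfrac12\Theta^2-b\,\Theta\big)=0 .$$

Now let $\Theta_\epsilon=\Theta*\chi_\epsilon$ be a mollification in $\sigma$. As in the commutator estimate of Constantin, E, and Titi \cite{cet}, we have
\begin{align*}
\partial_t\Theta_\epsilon+(\Theta_\epsilon-b)\partial_\sigma\Theta_\epsilon&=-\frac12\int\chi_\epsilon'(\sigma-\sigma')\big(\Theta(\sigma')-\Theta_\epsilon(\sigma)\big)^2d\sigma'\\
&=O(\epsilon^{2\alpha-1}).
\end{align*}
Thus $\Theta_\epsilon$ changes by $o(1)$ along the trajectories of $\Theta_\epsilon-b$. The time-$T$ flow maps of these fields, lifted to $\R$, are increasing, and they converge to
$$\sigma\longmapsto\sigma+T\,\Theta(0,\sigma)-\int_0^Tb(t)\,dt .$$
The limit is nondecreasing, so $1+T\partial_\sigma\Theta(0,\sigma)\geq0$ for all $\sigma$. Since $\partial_\sigma\Theta(0,\cdot)=\grad^\perp h\cdot\grad\theta_0$, definition \eqref{TB} gives $T\leq T_B$.
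\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Theorem \ref{strong} applies to the maximal solution on $[0,T]$ for every $T<T^*$, so $T^*\leq T_B$. If the periodic function $\Theta(0,\cdot)$ is not constant, its derivative is negative somewhere, and $T_B<\infty$. The data for which $\theta_0$ is constant on $\partial\Omega$ form a closed linear subspace of $\X^s$. This subspace is proper, as it does not contain $x_1(z+h)$. Its complement is therefore open and dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sqg}]
Let $\Psi_0$ be the solution of $(V)$ with the compatible data $f=0$, $g=\theta_0$ and $j=-|\Omega|^{-1}\int_\Omega\theta_0$. By Theorem \ref{schauder}, $\Psi_0$ lies in $\X^s$ and solves $(E)$. The solution given by Theorem \ref{main} transports $q_0=0$, so it remains harmonic. Parts (2) and (3) of that theorem complete the proof.
\end{proof}

\end{document}
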